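\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Positivity under high tension for anisotropic plates and for operators of every order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
We ask for which clamped problems a large tension restores the maximum principle. In the plane it does so for every plate. However anisotropic and inhomogeneous the stiffness and the tension are, the Green function is positive above a threshold which does not depend on the load. More generally, every planar elliptic operator of any order becomes positivity preserving after adding suitable large terms of lower order.

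With a second order tension alone, the planar plate is exceptional: for every other order $2m\ge4$ and dimension $n\ge2$ we give a constant coefficient counterexample on every smooth domain. What remains true for all operators is positivity for each fixed nonnegative load in $L^p$, $p>n$. This fails for $p<n$.
\end{quote}

\section{Introduction}

Boggio \cite{Bo} found that the Green function of the clamped plate is positive on a ball. The Boggio-Hadamard conjecture predicted the same for convex domains. It was disproved by Duffin \cite{Du} and Garabedian \cite{Ga}, see \cite[\S1.2]{GGS} for the history. Cassani and Tarsia \cite{CT} proposed that tension should repair this defect, that is, that the solution of
\begin{equation}\label{iso}
\Delta^2u-\gamma\Delta u=f\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Omega
\end{equation}
should be positive if $f\ge0$ and $\gamma$ is large. They treat $n=2,3$ and $f\in L^2$, with a threshold depending on $f$, and they state an extension to uniformly elliptic operators of any even order; see also \cite{CPT}. Eichmann and Sch\"atzle \cite{ES} proved positivity for \eqref{iso} in all dimensions, for $C^4$ domains and bounded $f$, with a threshold depending on $\Omega$ and $\|f\|_{L^1}/\|f\|_{L^\infty}$. In one dimension and in radial symmetry no threshold is needed, see \cite{Gr02,LW}.

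A maximum principle should hold for all loads at once. It should also not depend on the special algebra of \eqref{iso}, whose operator is the product of $-\Delta$ and $-\Delta+\gamma$. A general Kirchhoff plate obeys
\begin{equation}\label{plate}
\partial_{kl}\big(C_{ijkl}(x)\partial_{ij}u\big)-\gamma\,\partial_j\big(N_{ij}(x)\partial_iu\big)=f
\end{equation}
with positive definite stiffness $C$ and prestress $N$, and this operator does not factorise, even for constant coefficients. Operators without a product structure are known to behave differently with regard to positivity, see \cite{GRS}. In this article we determine in which orders and dimensions tension restores positivity for all operators.

Let $m,n\ge2$, $0<\kappa<1$, and let $\Omega\subset\R^n$ be a bounded domain with $\partial\Omega\in C^{m,\kappa}$. For $1\le j\le m$ let $a^j_{\alpha\beta}=a^j_{\beta\alpha}\in C^{0,\kappa}(\overline\Omega)$ be real and put
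\[
L_ju=\sum_{1\le|\alpha|,|\beta|\le j}(-1)^{|\beta|}D^\beta(a^j_{\alpha\beta}D^\alpha u),\qquad
A_j(x,\xi)=\sum_{|\alpha|=|\beta|=j}a^j_{\alpha\beta}(x)\xi^{\alpha+\beta}.
\]
We always assume
\begin{equation}\label{ell}
A_1>0,\quad A_m>0,\quad A_2,\dots,A_{m-1}\ge0\qquad\text{on }\overline\Omega\times(\R^n\setminus\{0\}).
\end{equation}
As in \cite{ES} we put the small parameter in front of the high derivatives and consider
\begin{equation}\label{eq}
\mathcal L_\eps u_\eps:=\sum_{j=1}^m\eps^{2j-2}L_ju_\eps=f,\qquad u_\eps\in H^m_0(\Omega).
\end{equation}
The tension is $\gamma=\eps^{2-2m}$. For small $\eps$ the associated bilinear form $\E_\eps$ is a scalar product on $H^m_0(\Omega)$. If $n=2$, the Green function $G_\eps$ is its reproducing kernel. We will use the following condition:
\begin{equation}\label{R}\tag{R}
z\mapsto\sum_{j=1}^mA_j(x,\xi)z^{j-1}\ \text{ has only real zeros for all }x\in\partial\Omega,\ \xi\in\R^n\setminus\{0\}.
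\end{equation}
The zeros are then negative. For $m=2$ the condition is always satisfied.

\begin{theorem}\label{T1}
Let $n=2$, and let $m=2$ or, more generally, let \eqref{R} hold. Then there is $\eps_0>0$, depending only on $\Omega$ and the coefficients, such that
\[
G_\eps(x,y)>0\qquad\text{for all }x,y\in\Omega,\ 0<\eps\le\eps_0 .
\]
\end{theorem}

Thus every planar plate \eqref{plate} under high tension bends upwards under every nonzero upward load, point loads included. By the Krein-Rutman theorem its first eigenvalue is then simple, with a positive eigenfunction. For $m\ge3$, Hutchinson's theorem \cite{Hu} gives \eqref{R} whenever $A_j^2\ge4A_{j-1}A_{j+1}>0$ for $1<j<m$. Hence Theorem \ref{T1} applies to an arbitrary elliptic $L_m$ in the plane, if we take $L_j=\Lambda^{m^2-j^2}(-\Delta)^j$ for $j<m$ with $\Lambda$ large.

Our second result extends the theorem of \cite{ES} to all operators of all orders.

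\begin{theorem}\label{T2}
Let $m,n\ge2$ be arbitrary, and let $\mathcal L_\eps=\eps^{2m-2}L_m+L_1$ or let \eqref{R} hold. For $p>n$ and $\tau>0$ there is $\eps_0>0$, depending only on $\Omega$, the coefficients, $p$ and $\tau$, such that
\[
f\ge0,\quad\int_\Omega f\ge\tau\|f\|_{L^p(\Omega)}>0\qquad\text{imply}\qquad u_\eps>0\text{ in }\Omega\text{ for }0<\eps\le\eps_0 .
\]
\end{theorem}

The third result shows that the restrictions in both theorems are needed.

\begin{theorem}\label{T3}
Let $\mathcal L_\eps=\eps^{2m-2}(-\Delta)^m-\delta\partial_1^2-\partial_2^2-\dots-\partial_n^2$, where either
\begin{itemize}
\item[(a)] $(m,n)\ne(2,2)$ and $0<\delta\le\delta(m,n)$ is small, or
\item[(b)] $n=2$, $\delta=1$ and $m$ is large.
\end{itemize}
Then on every domain $\Omega$ as above the following holds. For each small $\eps$ there is $0\le f\in C_0^\infty(\Omega)$ for which $u_\eps$ takes negative values. For each $p<n$ there is a single $0\le f\in L^p(\Omega)\cap H^{-m}(\Omega)$ for which $u_\eps$ takes negative values along a sequence $\eps\to0$.
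\end{theorem}

So a large second order tension yields a maximum principle for all elliptic pairs $(L_m,L_1)$ if and only if $m=n=2$. In dimension three even the load dependent statement for $f\in L^2$ cannot hold for all such pairs. Our thresholds are not explicit, and the case $p=n$ remains open.

The proofs are by contradiction and blow up, as in \cite{ES} and, for Green functions, in \cite{GR,Gr21}. In \S\ref{prelim} we derive estimates up to the boundary which are uniform in $\eps$. They use the compactness method of Avellaneda and Lin \cite{AL}; for related estimates in fourth order singular perturbations see \cite{NS}. In \S\ref{diag} we obtain positivity near the diagonal, which for polyharmonic operators is studied in \cite{GS}. The blow up in \S\ref{blow} then reduces Theorems \ref{T1} and \ref{T2} to two model problems, and Theorem \ref{T3} is proved in \S\ref{counter}.

The model problems carry the main new ideas. Appendix \ref{half} treats the half plane. By Wiener-Hopf factorisation and the recursion for infinitely divisible laws, see \cite{SvH}, it suffices to show that the inverse Fourier transform of $-\log P$ is positive away from the origin, where $P$ is the symbol. We show this by letting the tangential frequency become complex. The function which arises belongs to a class studied by Rogers \cite{Ro} and Kwa\'snicki \cite{Kw}. Appendix \ref{layer} treats the boundary layer of Theorem \ref{T2}. It is the ramp response of a Butterworth filter \cite{Bu}. For $m\ge3$ it contains oscillating terms, but we prove that it is positive for every $m$.

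\section{Preliminary estimates}\label{prelim}

Functions in $H^m_0$ are extended by zero, and $d(x):=\operatorname{dist}(x,\partial\Omega)$. We fix $p>n$ and $0<\sigma<\min\{\kappa,1/2,1-n/p\}$. Constants $C$ do not depend on the small parameter or on the solution. For $\mu>0$ put
\[
[v]_{\mu,D}^2:=\sum_{j=1}^m\mu^{2j-2}\int_D|\nabla^jv|^2 .
\]
On $\R^n$ the terms $j=1$ and $j=m$ control the others by Plancherel's theorem. We apply G\aa rding's inequality to each $L_j$, with an arbitrarily small loss in the leading term if $1<j<m$. With Poincar\'e's inequality we get $\eps_1>0$ such that
\begin{equation}\label{coerc}
C^{-1}[v]_{\eps,\Omega}^2\le\E_\eps(v,v)\le C[v]_{\eps,\Omega}^2\qquad\text{for }v\in H^m_0(\Omega),\ \eps\le\eps_1 .
\end{equation}

To localise, let $U=\R^n$ or $U=\R^n_+$, and put
\[
U_r:=U\cap B_r(0),\qquad\|u\|_{(r)}^2:=r^{-n}\int_{U_r}u^2 .
\]
Let $\E$ be a form on $U_1$ of the same type as $\E_\eps$, with a parameter $\mu>0$ in place of $\eps$. The frozen form $\E^0$ arises by evaluating the principal coefficients of each $L_j$ at $0$ and deleting the other coefficients. The frozen coefficients range over a fixed compact set on which \eqref{ell} holds. We call $\E$ \emph{$\delta$-flat} if the coefficients of $\E-\E^0$ and their $C^{0,\kappa}$ seminorms are bounded by $\delta$.

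A \emph{solution} with load $f$ is a function $u\in H^m(U_1)$, with zero Dirichlet data on $B_1\cap\partial U$, such that $\E(u,v)=\int fv$ for all $v\in H^m_0(U_1)$. For $r\le1$ the function $u(r\,\cdot)$ is then a solution for a $\delta r^\kappa$-flat form, with parameter $\mu/r$ and load $r^2f(r\,\cdot)$. We write
\[
M:=\|u\|_{(1)}+\|f\|_{L^p(U_1)} .
\]

Near $z\in\partial\Omega$ we write $\partial\Omega$ as a graph $x_n=\phi(x')$ over its tangent plane and flatten it by $x\mapsto(x',x_n-\phi(x'))$. Rescaling by a small $r$ turns $\E_\eps$ into a $Cr^\kappa$-flat form with $\mu=\eps/r$. Its frozen symbols are the $A_j(z,\cdot)$ in the rotated frame, and the inner normal at $z$ becomes the $x_n$-axis. Interior balls are treated in the same way.

If $\mu\ge\mu_*>0$, division by $\mu^{2m-2}$ gives a uniformly elliptic equation of order $2m$ with H\"older coefficients, and $f$ is the divergence of a $C^{0,\sigma}$ field. The Schauder estimates in divergence form, see \cite[\S9]{ADN} and \cite{DZ}, give
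\begin{equation}\label{schauder}
\|u\|_{C^{m,\sigma}(\overline{U_{1/2}})}\le C(\mu_*)M .
\end{equation}

For small $\mu$ we need the boundary layer. Let $A_j$ be the frozen symbols. There is a unique real polynomial $q$ of degree $m-1$, with $q(0)=1$ and all zeros in $\{\Re s<0\}$, such that
\[
\sum_{j=1}^mA_j(e_n)\zeta^{2j-2}=A_1(e_n)\,q(i\zeta)q(-i\zeta).
\]
The \emph{profile} $\Phi$ is the function on $[0,\infty)$ with Laplace transform $1/(s^2q(s))$. It depends continuously on the frozen coefficients, and
\[
\Phi(0)=\dots=\Phi^{(m-1)}(0)=0<\Phi^{(m)}(0),\qquad|\Phi(t)-t|\le C .
\]
Since $q(d/dt)\Phi=t$, the function $\Phi_\mu(x_n):=\mu\Phi(x_n/\mu)$ is a solution of the frozen problem on $\R^n_+$ without load.

\begin{proposition}\label{cacc}
There is $\delta_0>0$ such that for $\mu\le1$ every solution for a $\delta_0$-flat form satisfies $[u]_{\mu,U_{1/2}}\le CM$.
\end{proposition}

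\begin{proof}
By Plancherel's theorem and perturbation, $\E(v,v)\ge C^{-1}[v]^2_{\mu,U_1}$ on $H^m_0(U_1)$ for small $\delta_0$. For $1/2\le s<t\le1$ let $\eta$ be a cutoff function between $B_s$ and $B_t$. Then
\[
|\E(\eta u,\eta u)-\E(u,\eta^2u)|\le C(t-s)^{-2m}\sum_{j=1}^m\mu^{2j-2}\|u\|_{H^j(U_t)}\|u\|_{H^{j-1}(U_t)} .
\]
We use $\|u\|_{H^{j-1}}\le C\|u\|_{H^j}^{1-1/j}\|u\|_{L^2}^{1/j}$, Young's inequality and $\mu\le1$. This gives
\[
[u]^2_{\mu,U_s}\le\tfrac12[u]^2_{\mu,U_t}+C(t-s)^{-b}M^2
\]
for some $b=b(m)$. Iterating over a suitable sequence of radii removes the first term on the right, see \cite[Lemma V.3.1]{Gi}.
\end{proof}

\begin{proposition}\label{decay}
Put $\Psi=1$, $\ell=0$ if $U=\R^n$, and $\Psi=\Phi_\mu(x_n)$, $\ell=1$ if $U=\R^n_+$. If $\mu\le1$ and $u$ is a solution for a $\delta_0$-flat form, there is $c\in\R$ with $|c|\le CM$ and
\begin{equation}\label{dec}
\|u-c\Psi\|_{(r)}\le CMr^{\ell+\sigma}\qquad\text{for }\mu\le r\le1 .
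\end{equation}
\end{proposition}

\begin{proof}
We first find $0<\mu_0<\theta<1/8$ such that for $\mu\le\mu_0$ every solution $w$ of the frozen problem in $U_{1/2}$ without load satisfies
\begin{equation}\label{step}
\min_c\|w-c\Psi\|_{(\theta)}\le2^{-n/2}\theta^{\ell+1/2}\min_c\|w-c\Psi\|_{(1/2)} .
\end{equation}
A solution $w$ of the frozen second order Dirichlet problem in $U_{1/4}$ with $\|w\|_{(1/4)}\le2^{n/2}$ satisfies $\min_c\|w-cx_n^\ell\|_{(\theta)}\le C_1\theta^{\ell+1}$ by Taylor's formula. Fix $\theta$ with $C_1\theta^{1/2}<2^{-n/2}$.

Suppose that \eqref{step} fails for $w_k$ with $\mu_k\to0$. As $\Psi$ is a solution, we may assume that the minimum on the right equals $\|w_k\|_{(1/2)}=1$. By Proposition \ref{cacc} a subsequence converges weakly in $H^1(U_{1/4})$ and strongly in $L^2(U_{1/4})$. Against a fixed test function, the terms of the form with $j\ge2$ are $O(\mu_k)$. So the limit solves a frozen second order problem. Since $\Psi_k\to x_n^\ell$ uniformly, this contradicts the choice of $\theta$.

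Next let $\mu\le\mu_0$ and let $\E$ be $\delta$-flat with $\delta\le\delta_0$. Define $v\in H^m_0(U_{1/2})$ by $\E^0(v,\cdot)=\E^0(u,\cdot)$ on $H^m_0(U_{1/2})$. As $\E^0(u,\cdot)=(\E^0-\E)(u,\cdot)+\int f\,\cdot$, Proposition \ref{cacc} gives
\[
\|v\|_{(1/2)}\le C\big(\delta\|u\|_{(1)}+\|f\|_{L^p}\big).
\]
With $X(r):=r^{-\ell}\min_c\|u-c\Psi\|_{(r)}$, estimate \eqref{step} for $w=u-v$ yields
\begin{equation}\label{step2}
X(\theta)\le\theta^{1/2}X(1)+C\big(\delta\|u\|_{(1)}+\|f\|_{L^p}\big).
\end{equation}

Now let $\mu\le1$. Put $r_i=\theta^i$ and $X_i=X(r_i)$, and let $c_i$ attain the minimum at radius $r_i$. Let $I$ be the first index with $r_I<\mu/\mu_0$. Then $r_I\ge\mu$, and $\|\Psi\|_{(r)}$ is comparable to $r^\ell$ for $r\ge\mu$. Applying \eqref{step2} to $r_i^{-\ell}u(r_i\,\cdot)$, we obtain for $i<I$
\[
X_{i+1}\le\theta^{1/2}X_i+Cr_i^\sigma\big(X_i+|c_i|+\|f\|_{L^p}\big),\qquad|c_{i+1}-c_i|\le CX_i .
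\]
For a large constant $C'$ the numbers $Y_i=|c_i|+C'X_i+\|f\|_{L^p}$ therefore satisfy $Y_{i+1}\le(1+Cr_i^\sigma)Y_i$, hence $Y_i\le CM$. As $\sigma<1/2$, the recursion now gives $X_i\le CMr_i^\sigma$ and $|c_i-c_I|\le CMr_i^\sigma$. So \eqref{dec} holds with $c=c_I$.
\end{proof}

\begin{proposition}\label{interior}
If $U=\R^n$, then for every $\mu>0$ a solution for a $\delta_0$-flat form satisfies
\[
|u(0)|\le CM,\qquad\|u-u(0)\|_{(r)}\le CMr^\sigma\quad\text{for }0<r\le1 .
\]
\end{proposition}

\begin{proof}
For $\mu\ge1$ use \eqref{schauder}. For $\mu<1$ take $c$ from Proposition \ref{decay}. Constants are solutions, so \eqref{schauder} and \eqref{dec} bound $(u-c)(\mu\,\cdot)$ in $C^1(B_{1/2})$ by $CM\mu^\sigma$. This gives the assertion for $r\le\mu/2$, and also $|u(0)-c|\le CM\mu^\sigma$. The larger radii follow from \eqref{dec}.
\end{proof}

\section{The Green function near the diagonal}\label{diag}

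In this section $n=2$. Condition \eqref{R} is not used.

\begin{proposition}\label{near}
There is $\Lambda_0<\infty$ such that $G_\eps(x,y)>0$ whenever $\eps\le\eps_1$ and $|x-y|\le d(x)/\Lambda_0$.
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_*$ be the scalar product dual to $\E_\eps$, so that $G_\eps(x,y)=\langle\delta_x,\delta_y\rangle_*$. Put $r=|x-y|$ and $d=d(x)$. We may assume $r>0$. It suffices to find functionals $\chi_x,\chi_y$ with
\begin{equation}\label{crit}
G_\eps(x,y)=\langle\chi_x,\chi_y\rangle_*,\qquad\|\chi_x-\chi_y\|_*<\|\chi_x\|_* .
\end{equation}
If $\eps\le\rho\le d/3$, then a smooth cutoff function of $\log(|\cdot-x|/\rho)/\log(d/\rho)$ provides $v_\rho\in C_0^\infty(\Omega)$ with
\begin{equation}\label{logcut}
v_\rho=1\text{ on }B_\rho(x),\qquad\E_\eps(v_\rho,v_\rho)\le C/\log(d/\rho).
\end{equation}

Let $r>\eps$. For large $\Lambda_0$, Proposition \ref{interior} applies on $B_{r/2}(x)$. By the Hahn-Banach theorem there is $\chi_x\in L^2(B_{r/2}(x))$, of norm at most $C/r$, such that $w(x)=\int w\chi_x$ for all solutions $w$ of $\mathcal L_\eps w=0$ in this ball. Taking $w=1$ gives $\int\chi_x=1$. Define $\chi_y$ likewise.

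The two balls are disjoint. We apply the first representation to $G_\eps(\cdot,y)$ and the second to the solution with load $\chi_x$. This gives the identity in \eqref{crit}. As $\chi_x-\chi_y$ has mean zero, Poincar\'e's inequality on $B_{2r}(x)$ yields $\|\chi_x-\chi_y\|_*\le C$. Testing with $v_r$ yields $\|\chi_x\|_*^2\ge C^{-1}\log(d/r)$. So \eqref{crit} holds for large $\Lambda_0$.

Let $r\le\eps$. We take $\chi_x=\delta_x$, $\chi_y=\delta_y$ and put $\rho=\min\{\eps,d\}$. For $v\in H^m_0(\Omega)$, Sobolev's embedding gives
\[
|v(x)-v(y)|\le C\Big(\frac r\rho\Big)^{1/2}\sum_{j=1}^m\rho^{j-1}\|\nabla^jv\|_{L^2(B_{2\rho}(x))}\le C\Big(\frac r\rho\Big)^{1/2}\Big(\frac\rho\eps\Big)^{m-1}[v]_{\eps,\Omega}.
\]
The last step is clear if $\rho=\eps$. If $\rho=d$, it follows from Poincar\'e's inequality, because $v$ vanishes on a fixed proportion of $B_{2d}(x)$. Testing with a bump function on $B_\rho(x)$ gives $\|\delta_x\|_*\ge C^{-1}(\rho/\eps)^{m-1}$. Hence \eqref{crit} holds if $\rho/r\ge\Lambda_0^{1/2}$ and $\Lambda_0$ is large. Otherwise $d/\rho\ge\Lambda_0^{1/2}$, so $\rho=\eps$. Then $\|\delta_x-\delta_y\|_*\le C$, while \eqref{logcut} gives $\|\delta_x\|_*^2\ge C^{-1}\log\Lambda_0$.
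\end{proof}

\section{Blow up}\label{blow}

Here $n\ge2$. For $\eps_k\to0$ we put $\Omega_k=(\Omega-z_k)/r_k$ and $\mu_k=\eps_k/r_k$ in one of two cases:
\begin{itemize}
\item[(I)] $r_k=1$ and $z_k=0$;
\item[(II)] $r_k\to0$ and $z_k\in\partial\Omega$, $z_k\to z$.
\end{itemize}
We assume $\mu_k\to\mu\in[0,\infty]$. Let $\E_k$ be the rescaled form on $\Omega_k$, divided by $1+\mu_k^{2m-2}$, and let $\G_k$ be its solution operator.

In case (I) we have $\mu=0$, and the limit problem is the Dirichlet problem for $L_1$ on $\Omega_\infty=\Omega$. In case (II) we rotate so that $\Omega_k\to\Omega_\infty=\R^n_+$. The limit operator then has the symbol
\begin{equation}\label{Pmu}
P_\mu=\frac{\sum_j\mu^{2j-2}A_j(z,\cdot)}{1+\mu^{2m-2}},\qquad P_0=A_1(z,\cdot),\qquad P_\infty=A_m(z,\cdot).
\end{equation}
Let $V$ consist of the functions $w$ which vanish outside $\Omega_\infty$ and have $\nabla^jw\in L^2(\R^n)$ for $j=1$ if $\mu=0$, for $j=m$ if $\mu=\infty$, and for $1\le j\le m$ otherwise. The space $C_0^\infty(\Omega_\infty)$ is dense in $V$. On the half space this follows by cutting off, with Poincar\'e's inequality on annuli, and then translating and mollifying. So the limit problem has a unique solution $\G\varphi\in V$ for each $\varphi\in L^2$ with bounded support.

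\begin{proposition}\label{conv}
If $\varphi_k\to\varphi$ weakly in $L^2$, with supports in a fixed ball, then $\G_k\varphi_k\to\G\varphi$ in $L^2_{loc}(\R^n)$.
\end{proposition}

\begin{proof}
By \eqref{coerc}, $\E_k(v,v)$ is comparable to $(1+\mu_k^{2m-2})^{-1}[v]^2_{\mu_k,\Omega_k}$. For large $k$ all $v\in H^m_0(\Omega_k)$ vanish on a fixed ball, so Poincar\'e's inequality gives $\|v\|^2_{H^1(B_R)}\le C(R)\E_k(v,v)$. Hence $\G_k\varphi_k$ has bounded energy, and a subsequence converges in $L^2_{loc}$ to some $w\in V$. We may pass to the limit against test functions in $C_0^\infty(\Omega_\infty)$. Thus $w=\G\varphi$, and the whole sequence converges.
\end{proof}

We use the following facts on the second order limit problem. A solution with load in $L^p$ is $C^1$ up to any part of the boundary on which it vanishes \cite[\S8.11]{GT}. If the load and the solution are nonnegative, then the solution either vanishes on the component considered, or it is positive and has a positive inner normal derivative on that part of the boundary. See \cite[Theorem 8.19]{GT}, and \cite{AN} for Hopf's lemma with H\"older coefficients.

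For $x\in\overline{\Omega_\infty}$, and with $\partial_{\rm in}$ the inner normal derivative, put
\[
\Lambda_xu:=\begin{cases}u(x)&\text{if }x\in\Omega_\infty,\\ \partial_{\rm in}u(x)&\text{if }x\in\partial\Omega_\infty,\ \mu=0,\\ \partial_{\rm in}^mu(x)&\text{if }x\in\partial\Omega_\infty,\ \mu>0.\end{cases}
\]

\begin{proposition}\label{eval}
Assume that at each point of $\partial\Omega$ the profile is positive on $(0,\infty)$. Let $x_k\in\Omega_k$, $x_k\to x$. Then there are numbers $\omega_k>0$ with the following property.

Let $B$ be a ball centred at $x$. Let $u_k$ be solutions for $\E_k$ in $\Omega_k\cap B$, with zero Dirichlet data on $\partial\Omega_k\cap B$. Let their loads be bounded in $L^p$ in case (I) and zero in case (II). If $u_k\to u$ weakly in $L^2(B)$, then
\[
u_k(x_k)/\omega_k\to\Lambda_xu .
\]
\end{proposition}

\begin{proof}
We may pass to subsequences. By Proposition \ref{cacc} or \eqref{schauder}, $u$ solves the limit problem near $x$, and $\Lambda_xu$ is defined. If $x\in\Omega_\infty$, take $\omega_k=1$. By Proposition \ref{interior}, $u_k(x_k)$ differs from the mean of $u_k$ on $B_r(x_k)$ by at most $Cr^\sigma$. Letting $k\to\infty$ and then $r\to0$ gives the assertion.

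Let $x\in\partial\Omega_\infty$ and $d_k=\operatorname{dist}(x_k,\partial\Omega_k)\to0$. We flatten the boundary at the boundary point nearest to $x_k$, so that $x_k$ becomes $d_ke_n$. The charts converge. After a dilation by a fixed factor, which does not affect the assertion, the $u_k$ are solutions on $U_1$ for $\delta_0$-flat forms. If $\mu>0$, they converge in $C^m(\overline{U_{1/2}})$ by \eqref{schauder}, and we take $\omega_k=d_k^m/m!$.

If $\mu=0$, let $\Phi^k$ be the profile at the nearest boundary point and take $\omega_k=\Phi^k_{\mu_k}(d_k)$. Proposition \ref{decay} gives $c_k\to c$ with
\begin{equation}\label{ck}
\|u_k-c_k\Phi^k_{\mu_k}\|_{(r)}\le Cr^{1+\sigma}\qquad\text{for }\mu_k\le r\le1 .
\end{equation}
In the limit $\|u-cx_n\|_{(r)}\le Cr^{1+\sigma}$ for all $r\le1$, so $c=\Lambda_xu$. Put
\[
\rho_k=\max\{d_k,\mu_k\},\qquad\tilde u_k=\rho_k^{-1}u_k(\rho_k\,\cdot),\qquad\tilde\mu_k=\mu_k/\rho_k\to\tilde\mu\in[0,1].
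\]
The rescaled loads tend to zero in $L^p$, since $p>n$. By \eqref{ck}, $\tilde u_k-c_k\Phi^k_{\tilde\mu_k}\to0$ in $L^2(U_4)$.

If $\tilde\mu=0$, then $\rho_k=d_k$ for large $k$ and $\tilde u_k\to cx_n$. The interior argument above gives $\tilde u_k(e_n)\to c$, while $\Phi^k_{\tilde\mu_k}(1)\to1$. If $\tilde\mu>0$, then \eqref{schauder} gives $\tilde u_k-c_k\Phi^k_{\tilde\mu_k}\to0$ in $C^m(\overline{U_2})$. This difference vanishes to order $m$ at $x_n=0$, and $\Phi^k_{\tilde\mu_k}(t)\ge C^{-1}t^m$ on $[0,1]$. In both cases $u_k(x_k)/\omega_k\to c$.
\end{proof}

By Proposition \ref{profile}, the profiles are positive under the hypotheses of Theorems \ref{T1} and \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose there are $\eps_k\to0$, loads $f_k\ge0$ with $\|f_k\|_{L^p}=1$ and $\int f_k\ge\tau$, and points $x_k\in\Omega$ at which the solutions satisfy $u_k(x_k)\le0$. We may assume $x_k\to x$ and $f_k\to f$ weakly in $L^p$. Then $f\ge0$ and $\int f\ge\tau$. Propositions \ref{conv} and \ref{eval} in case (I) give $u_k(x_k)/\omega_k\to\Lambda_x\G f$. This limit is positive by the maximum principle and Hopf's lemma, a contradiction.
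\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose $G_{\eps_k}(x_k,y_k)\le0$ with $\eps_k\to0$. By Proposition \ref{near} and symmetry,
\[
\Lambda_0|x_k-y_k|>\max\{d(x_k),d(y_k)\}.
\]
After passing to a subsequence, either $|x_k-y_k|$ stays away from zero and we use case (I), or $r_k:=|x_k-y_k|\to0$ and we use case (II), with $z_k$ a boundary point nearest to $x_k$. We keep the notation $x_k,y_k$ for the rescaled points. They converge, along a subsequence, to points $x\ne y$ of $\overline{\Omega_\infty}$. By symmetry we may assume that $y\in\partial\Omega_\infty$ if $x\in\partial\Omega_\infty$.

The Green function $G_k$ of $\E_k$ satisfies $G_k(x_k,y_k)\le0$. Let $\omega_k,\omega_k'$ belong to $x_k,y_k$ as in Proposition \ref{eval}. Put $B=B_{|x-y|/3}(x)$ and $u_k=G_k(\cdot,y_k)/\omega_k'$.

\medskip\noindent{\bf Claim 1:} $u_k\to u$ weakly in $L^2(B)$, where $\int u\varphi=\Lambda_y\G\varphi$ for all $\varphi\in L^2(B)$.

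\smallskip
We have $\int u_k\varphi=(\G_k\varphi)(y_k)/\omega_k'$, and $\G_k\varphi$ solves the homogeneous equation near $y$. By Propositions \ref{conv} and \ref{eval} these numbers converge to $\Lambda_y\G\varphi$. The uniform boundedness principle gives the claim.

\medskip\noindent{\bf Claim 2:} $\Lambda_xu>0$.

\smallskip
Let $\mu=0$. The maximum principle and Hopf's lemma give $\Lambda_y\G\varphi>0$ for all nonzero $0\le\varphi\in C_0^\infty(B\cap\Omega_\infty)$. So $u\ge0$, and $u$ vanishes on no open subset of $B\cap\Omega_\infty$. Since $u$ solves the second order limit problem near $x$, a second application gives the claim.

Let $\mu>0$. Then $\Omega_\infty=\R^2_+$, and Appendix \ref{half} applies to $P_\mu$. We ignore a positive normalising factor. If $x$ and $y$ are interior points, then $u=\Gamma(\cdot,y)$ by \eqref{green}. If $y$ is a boundary point, then $u=K(\cdot-y)$ by \eqref{poisson}. If $x$ is a boundary point as well, then $u$ is $C^m$ up to the boundary near $x$, and \eqref{bdry} gives $\Lambda_xu=h(x-y)$. The functions $\Gamma$, $K$ and $h$ are positive by Propositions \ref{hpos} and \ref{Kpos}. This proves the claim.

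\medskip
Finally, the $u_k$ solve the homogeneous equation in $B\cap\Omega_k$. By Proposition \ref{eval} and the two claims,
\[
0\ge\frac{G_k(x_k,y_k)}{\omega_k\omega_k'}\to\Lambda_xu>0,
\]
which is a contradiction.
\end{proof}

\section{Counterexamples}\label{counter}

\begin{proposition}\label{neg}
In both cases of Theorem \ref{T3}, let $\G$ be the solution operator on $\R^n_+$ for the symbol $P=|\xi|^{2m}+\delta\xi_1^2+\xi_2^2+\dots+\xi_n^2$. Then $\G\varphi$ takes negative values for some $0\le\varphi\in C_0^\infty(\R^n_+)$.
\end{proposition}

\begin{proof}
(a) Suppose that $\G$ preserves positivity for a sequence $\delta=s^{2m}$, $s\to0$. We replace $\xi_1$ by $s\xi_1$ and $\xi''=(\xi_2,\dots,\xi_n)$ by $s^m\xi''$, and divide by $s^{2m}$. So positivity is preserved for the symbols
\[
(\xi_1^2+s^{2m-2}|\xi''|^2)^m+s^2\xi_1^2+|\xi''|^2 .
\]
Let $w_s\ge0$ be the corresponding solutions for a fixed $0\le\varphi\in C_0^\infty(\R^n_+)$, and write $t=x_n$. The symbols dominate $\xi_n^2$. By the energy identity and Hardy's inequality, $w_s/t$ is therefore bounded in $L^2$. A weak limit $w\ge0$ has $w/t\in L^2$, and its tangential Fourier transform solves
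\[
-\partial_t^2\hat w+\lambda^2\hat w=\hat\varphi,\qquad\lambda:=\Big(\xi_1^{2m}+\sum_{1<i<n}\xi_i^2\Big)^{1/2}.
\]
Hence
\[
\hat w(\xi',t)=\int_0^\infty\lambda^{-1}e^{-\lambda\max\{t,t'\}}\sinh(\lambda\min\{t,t'\})\,\hat\varphi(\xi',t')\,dt',
\]
and $\hat w(\cdot,1)$ is positive definite. Letting $\varphi$ tend to the Dirac mass at $e_n$, we see that
\[
F(\xi'):=\frac{1-e^{-2\lambda}}{2\lambda}=1-\lambda+O(\lambda^2)
\]
is the Fourier transform of a probability measure $\varpi$. Its second moment in the first variable is
\[
\int x_1^2\,d\varpi=\lim_{\xi_1\to0}2\xi_1^{-2}\big(1-F(\xi_1e_1)\big).
\]
For $m\ge3$ this is zero, which forces $F(\xi_1e_1)\equiv1$, a contradiction. For $m=2$ it equals $2$, so $\partial_1^2F$ is continuous with $\partial_1^2F(0)=-2$. But now $n\ge3$, and $\partial_1^2F(\xi_2e_2)=0$ for $\xi_2\ne0$. This is again a contradiction.

(b) If $\G$ preserves positivity, then \eqref{poisson} and \eqref{bdry} show that the radial function $h=\F^{-1}(-\log P)$ is nonnegative away from the origin. We have $|X|^2h=\F^{-1}(\Delta\log P)$, and $(2m)^{-1}\log P\to\log_+|\xi|$ in $\mathcal S'$ as $m\to\infty$. The distribution $\Delta\log_+|\xi|$ is arc length on the unit circle. Its inverse Fourier transform is a multiple of the Bessel function $J_0(|X|)$, which changes sign. So $h$ changes sign for large $m$.
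\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $z$ minimise $x_n$ on $\overline\Omega$, so that the inner normal at $z$ is $e_n$. Take $\varphi$ from Proposition \ref{neg}, and let $w_\eps$ solve \eqref{eq} with load $\varphi_\eps:=\varphi((\cdot-z)/\eps)$. Proposition \ref{conv} with $r_k=\eps_k$ gives
\begin{equation}\label{wlim}
\eps^{-2}w_\eps(z+\eps\,\cdot)\to\G\varphi\qquad\text{in }L^2_{loc},
\end{equation}
with $\G$ as in Proposition \ref{neg}. This proves the first assertion.

For the second we may assume that $p<n$ is so close to $n$ that $p>1$ and $L^p\subset H^{-m}$. Let $\mathcal C$ be the cone of nonnegative functions in $L^p(\Omega)$. Let $\mathcal C_i$ be the closed subset of those $f$ for which $u_\eps\ge0$ for all $\eps\le1/i$. If the assertion fails, the $\mathcal C_i$ cover $\mathcal C$. By Baire's theorem some $\mathcal C_i$ has an interior point $f_0$ relative to $\mathcal C$, and we may take $f_0$ bounded.

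Choose $1<b<n/p$. Since $\eps^{-b}\varphi_\eps\to0$ in $L^p$, we have $f_0+\eps^{-b}\varphi_\eps\in\mathcal C_i$ for small $\eps$. If $u^0_\eps$ denotes the solution with load $f_0$, this gives
\[
0\le\eps^{b-1}\,\eps^{-1}u^0_\eps(z+\eps\,\cdot)+\eps^{-2}w_\eps(z+\eps\,\cdot).
\]
By Proposition \ref{decay}, $\eps^{-1}u^0_\eps(z+\eps\,\cdot)$ is bounded in $L^2_{loc}$. Now \eqref{wlim} gives $\G\varphi\ge0$, a contradiction.
\end{proof}

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{Positivity on the half plane}\label{half}

We use coordinates $X=(x,t)$ with dual variables $(\xi,\zeta)$. Let $P=A_m$ or $P=A_1+\dots+A_m$, with constant coefficient symbols satisfying \eqref{ell}. We normalise the coefficient of $\zeta^{2m}$ to be $1$. For real $\xi\ne0$ we factorise
\begin{equation}\label{fact}
P(\xi,\zeta)=\prod_{l=1}^m(\eta_l+i\zeta)(\bar\eta_l-i\zeta),\qquad\Re\eta_l\ge c|\xi|,\quad|\eta_l|\le C(1+|\xi|).
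\end{equation}
The lower bound holds because $|P(\xi,\zeta+is)-P(\xi,\zeta)|\le\frac12P(\xi,\zeta)$ for real $\zeta$ and $|s|\le c|\xi|$, if $c>0$ is small. For $t>0$ put
\[
k(\xi,t):=\big(e^{-\eta_1\cdot}*\dots*e^{-\eta_m\cdot}\big)(t),\qquad E(\xi,t):=\sum_le^{-\eta_lt},\qquad S(\xi):=\Re\sum_l\eta_l,
\]
where $*$ is convolution on $[0,\infty)$. These functions extend continuously to $\xi=0$, and $S$ is even.

Let $K(\cdot,t)=\F^{-1}k(\cdot,t)$ for $t>0$, and $K=0$ for $t\le0$. As $|k|\le t^{m-1}e^{-c|\xi|t}$ and $k(-\xi,t)=\overline{k(\xi,t)}$, the function $K$ is real, continuous for $t>0$, and square integrable on horizontal strips. Finally put
\[
h:=\F^{-1}(-\log P)\qquad\text{on }\R^2\setminus\{0\}.
\]
Since $|D^\alpha\log P|\le C_\alpha|(\xi,\zeta)|^{-|\alpha|}$ for $\alpha\ne0$, a dyadic decomposition shows that $h$ is smooth and $|h(X)|\le C|X|^{-2}$. It is real and even.

\begin{proposition}\label{repr}
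For $\varphi\in C_0^\infty(\R^2_+)$ the solution $\G\varphi$ on $\R^2_+$ satisfies
\begin{gather}
\G\varphi(X)=\int\Gamma(X,Y)\varphi(Y)\,dY,\quad\Gamma(X,Y):=\int_{\R^2_+}K(X-Z)K(Y-Z)\,dZ,\label{green}\\
\partial_t^m\G\varphi(X)=\int K(Y-X)\varphi(Y)\,dY\qquad\text{for }X\in\partial\R^2_+ .\label{poisson}
\end{gather}
The kernel $\Gamma$ is continuous. Moreover
\begin{gather}
t\,h(\cdot,t)=\F^{-1}E(\cdot,t)\qquad\text{for }t>0,\label{Eh}\\
\lim_{t\downarrow0}m!\,t^{-m}K(\cdot,t)=h(\cdot,0)=-\F^{-1}S\qquad\text{in }\mathcal D'(\R\setminus\{0\}).\label{bdry}
\end{gather}
\end{proposition}

\begin{proof}
By Hardy's inequality, $w=\G\varphi$ has $t^{-m}w\in L^2$. For almost every $\xi$, the tangential transform $\hat w(\xi,\cdot)$ is thus the unique solution of $\prod_l(\eta_l+\partial_t)(\bar\eta_l-\partial_t)\hat w=\hat\varphi$ which vanishes to order $m$ at $t=0$ and does not grow exponentially. This solution is
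\[
\hat w(\xi,t)=\int_0^tk(\xi,t-r)\int_r^\infty\overline{k(\xi,s-r)}\,\hat\varphi(\xi,s)\,ds\,dr .
\]
This gives \eqref{green} and \eqref{poisson}. The continuity of $\Gamma$ follows from the square integrability of $K$.

The Fourier transform of $th$ is
\[
-i\partial_\zeta\log P=\sum_l\Big(\frac1{\eta_l+i\zeta}-\frac1{\bar\eta_l-i\zeta}\Big),
\]
and inversion in $\zeta$ gives \eqref{Eh}. As $t\downarrow0$ we have, in $\mathcal S'(\R)$,
\[
\frac{E-m}t\to-\sum_l\eta_l,\qquad\frac{m!}{t^m}\Big(k-\frac{t^{m-1}}{(m-1)!}\Big)\to-\sum_l\eta_l .
\]
The number $-2\Im\sum_l\eta_l$ is the sum of all roots of $P(\xi,\cdot)$, so it is linear in $\xi$. Polynomials in $\xi$ contribute only at $x=0$, and \eqref{bdry} follows.
\end{proof}

In the next two propositions we assume that $P=A_m$ or that the $A_j$ satisfy \eqref{R}. This hypothesis is invariant under rotations and under $A_j\mapsto\mu^{2j-2}A_j$.

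\begin{proposition}\label{hpos}
$h>0$ on $\R^2\setminus\{0\}$.
\end{proposition}

\begin{proof}
By rotation it suffices to show $h(x,0)>0$ for $x>0$. For complex $\xi\ne0$ let $\tau_1(\xi),\dots,\tau_{2m}(\xi)$ be the roots of
\[
\tau\mapsto P(\xi,\xi\tau)=\sum_j\xi^{2j}A_j(1,\tau).
\]
If $\Re\xi>0$, then $\xi^2\notin(-\infty,0]$. By our hypothesis none of the roots is then real. Therefore
\[
\Sigma(\xi):=\frac1{2i}\Big(\sum_{\Im\tau_l>0}\tau_l-\sum_{\Im\tau_l<0}\tau_l\Big)
\]
is holomorphic on $\{\Re\xi>0\}$, and
\[
\Re\Sigma=\frac12\sum_{l=1}^{2m}|\Im\tau_l|,\qquad|\xi\Sigma(\xi)|\le C(1+|\xi|),\qquad S(\xi)=\xi\Sigma(\xi)\ \text{ for }\xi>0 .
\]
We compute $\F^{-1}S$ as the limit of $\F^{-1}(e^{-a|\xi|}S)$ for $a\downarrow0$, and rotate the path of integration to the ray $\arg\xi=\vartheta\in(0,\pi/2)$. By \eqref{bdry},
\[
h(x,0)=-\frac1\pi\Re\int_0^\infty\exp(ixse^{i\vartheta})\,e^{2i\vartheta}\,s\,\Sigma(se^{i\vartheta})\,ds .
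\]
Let $\vartheta\uparrow\pi/2$. The factor in front of $s\Sigma$ tends to the real number $-e^{-xs}$, and $\sum_l|\Im\tau_l|$ is continuous up to the imaginary axis. Dominated convergence gives
\[
h(x,0)=\frac1{2\pi}\int_0^\infty e^{-xs}\,s\sum_{l=1}^{2m}|\Im\tau_l(is)|\,ds .
\]
For $s\to\infty$ the $\tau_l(is)$ tend to the roots of $A_m(1,\cdot)$, which are not real. So the integral is positive.
\end{proof}

\begin{proposition}\label{Kpos}
$K>0$ on $\R^2_+$, and hence $\Gamma>0$ on $\R^2_+\times\R^2_+$.
\end{proposition}

\begin{proof}
The Laplace transform of $k(\xi,\cdot)$ is $\prod_l(s+\eta_l)^{-1}$. Differentiating it in $s$ gives
\begin{equation}\label{volt}
k=\mathcal Tk,\qquad\mathcal Tg(\xi,t):=\frac1t\int_0^tE(\xi,t-s)\,g(\xi,s)\,ds .
\end{equation}
By \eqref{Eh} and Proposition \ref{hpos}, $E(\cdot,t)$ is positive definite. So $\mathcal T$ preserves positive definiteness in $\xi$.

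The function $k_0:=t^{m-1}/(m-1)!$ is positive definite, and $|k-k_0|\le C(\xi)t^m$ because $\Re\eta_l\ge0$. As $|E|\le m$, induction gives
\[
|k-\mathcal T^jk_0|\le C(\xi)\Big(\frac m{m+1}\Big)^jt^m\to0\qquad\text{for }j\to\infty .
\]
Hence $k(\cdot,t)$ is positive definite, that is, $K\ge0$. Also $K(\cdot,s)\not\equiv0$ for small $s>0$. Transforming \eqref{volt} back, we find
\[
tK(x,t)=\int_0^t\!\int_\R(t-s)\,h(x-x',t-s)\,K(x',s)\,dx'\,ds>0 .\qedhere
\]
\end{proof}

\section{The boundary layer}\label{layer}

\begin{proposition}\label{profile}
If the frozen symbols satisfy \eqref{R}, or if $A_2=\dots=A_{m-1}=0$, then $\Phi>0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Under \eqref{R} we have $q(s)=\prod_l(1+b_ls)$ with $b_l>0$. So $\Phi$ is a convolution of $t$ with positive exponentials. This includes $m=2$.

In the other case let $N=m-1\ge2$. After scaling $t$,
\[
q(s)=\prod_{l=1}^N(s+w_l),\qquad w_l=e^{i\pi(2l-1-N)/(2N)},\qquad|q(iy)|^2=1+y^{2N}.
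\]
For odd $j$ we have $\sum_lw_l^{\pm j}=\sin(j\pi/2)/\sin(j\pi/2N)$. In particular $T:=q'(0)=1/\sin(\pi/2N)\le N$. Fix $t>0$ and put $F(s)=e^{st}/q(s)$. Then
\begin{equation}\label{inv}
\Phi(t)=\frac1{2\pi i}\int_{\Re s=1}\frac{F(s)}{s^2}\,ds .
\end{equation}

\emph{Let $t\ge T$.} We may replace $F$ by $F-1$ in \eqref{inv}. The integrand then has a simple pole at $0$ with residue $t-T$. Moving the line to the imaginary axis gives
\[
\Phi(t)=\frac{t-T}2+\frac1\pi\int_0^\infty\frac{1-\Re F(iy)}{y^2}\,dy .
\]
This is positive, because $|F(iy)|<1$ for $y>0$.

\emph{Let $t<T$.} We move the line to a curve on which the integrand is positive. On
\[
D:=\{s=x+iy:\ y\ge1\}\cup\{s=x+iy:\ x\ge0,\ y>0\}
\]
we have $s^{-2}F(s)=|s^{-2}F(s)|e^{-i\Theta(s)}$, where, with principal arguments,
\[
\Theta(s):=2\arg s+\sum_l\arg(s+w_l)-ty .
\]

We claim that $\Im(q'/q)\le0$ on $D$. For $y\ge1$ this holds for each term of $q'/q=\sum_l(s+w_l)^{-1}$. In the first quadrant it follows from the maximum principle. Indeed, $\Im(q'/q)$ vanishes on the real axis and at infinity, and it equals $-\frac d{dy}\log|q(iy)|\le0$ on the imaginary axis. Consequently
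\begin{equation}\label{mono}
\partial_x\Theta=\Im\Big(\frac2s+\frac{q'}q\Big)\le-\frac{2y}{|s|^2}<0\qquad\text{on }D .
\end{equation}
Next, for $0\le y<1$, expansion into a geometric series gives
\[
\frac d{dy}\sum_l\arg(iy+w_l)=\Re\frac{q'}q(iy)=\sum_{j=0}^\infty\frac{y^{2j}}{\sin\frac{(2j+1)\pi}{2N}}
=\frac1{1+y^{2N}}\sum_{j=0}^{N-1}\frac{y^{2j}}{\sin\frac{(2j+1)\pi}{2N}} .
\]
All coefficients of the finite sum are positive, and the first and last equal $T$. So the expression is at least $T(1+y^{2N-2})/(1+y^{2N})\ge T$. Hence
\begin{equation}\label{axis}
\Theta(iy)\ge\pi+(T-t)y>0\qquad\text{for }0<y\le1 .
\end{equation}

As $x\to+\infty$ we have $\Theta\to-ty$. For $y\ge1$ and $x\to-\infty$ we have $\Theta\to(N+2)\pi-ty$. Put $Y=(N+2)\pi/t>1$. By \eqref{mono} and \eqref{axis}, for each $y\in(0,Y)$ there is exactly one point $s(y)=x(y)+iy\in D$ with $\Theta(s(y))=0$. It depends smoothly on $y$, and $x(y)>0$ for $y\le1$. Since $\Theta<0$ on the line $y=Y$, we have $x(y)\to-\infty$ as $y\uparrow Y$.

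Near the positive real axis, $\Theta/y$ is smooth, and on this axis it equals $2/x+q'(x)/q(x)-t$. This function changes sign, and $\partial_x(\Theta/y)\le-2/|s|^2$. So the curve extends smoothly to $y=0$, with $x(0)>0$.

All poles of $s^{-2}F$ lie in $\{x\le0,\ |y|<1\}$, that is, to the left of the curve and its mirror image. The integrand decays exponentially as $x\to-\infty$. Deforming the line in \eqref{inv} onto the curve and its mirror image, we conclude
\[
\Phi(t)=\frac1\pi\Im\int_0^Y\frac{F(s(y))}{s(y)^2}\,s'(y)\,dy=\frac1\pi\int_0^Y\frac{|F(s(y))|}{|s(y)|^2}\,dy>0 .\qedhere
\]
\end{proof}

\end{document}
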